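# A short proof of the isomorphism theorem for intersection local times of random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosen constructed renormalized intersection local times for the random interlacements of a Lévy process and proved an identity in law relating them to Wick powers of a Gaussian field. We give a short proof of both the construction and the identity. It uses one completion of the square, one dominated convergence argument and a conditional expectation. No pairings, chains or cycles are counted. Radial symmetry and regular variation of the exponent are not needed.

## 1. The theorem

### 1.1 Setting

Let $X$ be a symmetric Lévy process in $\mathbb R^d$ with exponent $\psi$, killed at rate $\kappa\ge0$, and put $\Psi=\kappa+\psi$. We assume:

* **(A1)** $\int e^{-t\Psi(\xi)}\Psi(\xi)^{-1}d\xi<\infty$ for all $t>0$.
* **(A2)** There are $C_0,R>0$ such that $\Psi(\eta)\le C_0\Psi(\xi)$ whenever $|\xi|\ge R+|\eta|$.

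By (A1), $X$ is transient and has continuous transition densities $p_t$. Put $u=\int_0^\infty p_t\,dt$ and $Ug=u*g$. Let $\mathcal T$ be the space of bounded, compactly supported, real Borel functions. Let $\mathcal M_N$ be the set of nonzero finite positive measures $\nu$ with
$$\mathcal E_N(\nu):=\iint u(x-y)^N\,\nu(dx)\,\nu(dy)<\infty .$$
Since $u^k\le1+u^N$, we have $\mathcal M_N\subset\mathcal M_k$ for $k\le N$.

Fix a smooth probability density $f$ supported in the unit ball. For $0<\epsilon\le1$ put $f_\epsilon(y)=\epsilon^{-d}f(y/\epsilon)$ and $f_{\epsilon,x}(y)=f_\epsilon(y-x)$.

**The interlacement.** Let $\mu$ be the quasi-process of $X$ associated with Lebesgue measure ([2, Ch. XIX], [9, §1]). It is a measure on two-sided paths $(Y_t)$ modulo time shift, with two properties:

1. $\mu\big(\int_{\mathbb R}g(Y_t)\,dt\big)=\int g(x)\,dx$.
2. If $T$ is an intrinsic stopping time (one that commutes with time shifts and, unless it is $+\infty$, lies in the closure of the lifetime), then on $\{T\in\mathbb R\}$ the process $(Y_{T+t})_{t>0}$ is Markov with the semigroup of $X$.

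Fix $\alpha>0$. The interlacement $\mathcal I$ is the Poisson process with intensity $\alpha^2\mu$. Its occupation field is
$$L(g)=\sum_{\omega\in\mathcal I}\int g(Y_t(\omega))\,dt .$$

**The renormalization.** Put $\mathrm{ch}_0(\epsilon)=1$ and
$$\mathrm{ch}_k(\epsilon)=\int u(y_0-y_1)\cdots u(y_{k-1}-y_k)\prod_{i=0}^kf_\epsilon(y_i)\,dy_i .$$
Define polynomials $B_n$, depending on $\epsilon$, by the identities of formal power series
$$s=\sum_{k\ge1}\mathrm{ch}_{k-1}(\epsilon)\,t^k,\qquad \sum_{n\ge0}B_n(y)\frac{s^n}{n!}=e^{ty}. \tag{1}$$
Set $L_n(x,\epsilon)=B_n(L(f_{\epsilon,x}))$. Comparing coefficients of $t^n$ in (1) gives
$$y^n=n!\sum_{k_0+2k_1+3k_2+\dots=n}\ \prod_{i\ge0}\frac{\mathrm{ch}_i(\epsilon)^{k_i}}{k_i!}\;B_{k_0+k_1+\cdots}(y).$$
This is the recursion that defines $L_n(x,\epsilon)$ in [9, §4], where (1) is also recorded.

**The Gaussian field.** Let $(G(g))_{g\in\mathcal T}$ be centred Gaussian with covariance $\int g\,Ug'$, independent of $\mathcal I$. To avoid powers of $2$ we work with
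$$\phi=G/\sqrt2,\qquad \phi_\delta(x)=\phi(f_{\delta,x}).$$
The Wick powers are ${:}\phi^k{:}(\nu)=\lim_{\delta\to0}\int{:}\phi_\delta(x)^k{:}\,\nu(dx)$. Their existence is included in Lemma 2. We identify a function $g$ with the measure $g\,dx$.

**Theorem.** *Assume (A1) and (A2).*

**(a)** *For $j,k\ge0$ and $\nu\in\mathcal M_{2j+2k}$, the limit*
$$({:}\phi^{2j}{:}\times L_k)(\nu):=\lim_{\epsilon\to0}\int{:}\phi^{2j}{:}(f_{\epsilon,x})\,L_k(x,\epsilon)\,\nu(dx)$$
*exists in $L^p$ for every $p<\infty$. It does not depend on $f$, and it is unchanged if ${:}\phi^{2j}{:}(f_{\epsilon,x})$ is replaced by ${:}\phi_\epsilon(x)^{2j}{:}$. In particular, taking $j=0$, the renormalized intersection local time $L_k(\nu)$ exists.*

**(b)** *The two sides of*
$$\sum_{j=0}^n\binom nj({:}\phi^{2j}{:}\times L_{n-j})(\nu)\ \overset{\rm law}{=}\ \sum_{j=0}^{2n}\binom{2n}j\alpha^{2n-j}\,{:}\phi^j{:}(\nu) \tag{2}$$
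*have the same joint law over any countable set of pairs $(n,\nu)$ with $n\ge1$ and $\nu\in\mathcal M_{2n}$.*

We write ${:}(\phi+\alpha)^{2n}{:}(\nu)$ for the right side of (2). Since ${:}\phi^j{:}=2^{-j/2}{:}G^j{:}$, formula (2) is the identity of [9, Theorem 1.2].

### 1.2 Previous results

The case $n=1$ is due to Sznitman, for graphs [10] and for Brownian motion in $\mathbb R^3$ [11].

For general $n$, the existence of $L_n(\nu)$ and the identity (2) are Theorems 1.1 and 1.2 of Rosen [9]. He assumes that:

* $\psi$ is radial and regularly varying at infinity, with index $\beta\in((1-\frac1{2n})d,\,d]$;
* $1/\Psi$ is locally integrable but not integrable;
* $\nu\in\mathcal M_{2n}$ has compact support and bounded potential.

These hypotheses imply ours. A continuous regularly varying function of positive index grows at least like a power, which with local integrability gives (A1). It is also asymptotic to its running maximum [1, Theorem 1.5.3], which gives (A2). So the theorem above contains both of Rosen's theorems.

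Rosen's is the only proof I know of for general $n$. It constructs $L_n(\nu)$ by adapting the moment expansions of Le Jan, Marcus and Rosen [6]. It then expands powers of ${:}(\phi+\alpha)^2{:}(f_{\epsilon,x})$ into chains and cycles, counts these, and resums them with a multinomial identity. The error bounds use the estimates of [6, §8] on convolutions of regularly varying functions. The mixed terms are treated by the arguments of Marcus and Rosen [8, §4].

### 1.3 What is new

We keep the plan of [8, 9], which is to apply a suitable polynomial to the case $n=1$. The three laborious steps are replaced as follows.

1. **The error estimates** follow by dominated convergence from the inequality $\Psi(q\xi)\le q^2\Psi(\xi)$ (Lemma 2).
2. **The combinatorics** is replaced by taking total masses in one power series with measure coefficients. Its total mass is the series $s$ in (1), and this accounts for all the cancellations (Proposition 6).
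3. **The construction of $L_n$ and of the mixed terms** needs no estimate of its own. Their approximations are conditional expectations of a family already known to converge (§5).

The other tools have precedents. The link between Wick powers and polynomials of the occupation field goes back to Dynkin [3]. When $u(0)<\infty$, generating functions of Laguerre polynomials are used by Le Jan [5] and in the lattice model of [9, §3], and formula (11) below is their counterpart. Conditional expectations of Wick powers are studied, for a different purpose, by Lupu [7]. Identifying a Gaussian functional by its means under shifts is the classical $S$-transform method [4, Ch. 16].

The proof uses no lemma or theorem from [6, 8, 9], and we prove the case $n=1$ as well.

## 2. Two estimates

### 2.1 Gaussian facts and notation

We use the following textbook facts about centred jointly Gaussian variables [4, Chs. 3, 5, 6, 14]. Constants inside a Wick product are expanded multilinearly.

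* **(G1)** $\mathbb E[{:}Z_1\cdots Z_k{:}\;{:}Z_1'\cdots Z_k'{:}]=\sum_{\pi\in S_k}\prod_i\mathbb E[Z_iZ'_{\pi(i)}]$.
* **(G2)** On the sum of the Wiener chaoses of order at most $k$, all $L^p$ norms with $1\le p<\infty$ are equivalent. For $k=2$, each element has a moment generating function that is finite near $0$.
* **(G3)** Under the probability with density $e^{Z-\mathbb EZ^2/2}$, the Gaussian family $(Z_i)$ has the original law of $(Z_i+\mathbb E[ZZ_i])$, and ${:}\prod_i(Z_i+a_i){:}$ has mean $\prod_i(a_i+\mathbb E[ZZ_i])$. As $Z$ ranges over a Gaussian linear space, these densities span a dense subspace of $L^2$ of the $\sigma$-field it generates.

Let $\phi'$ be a copy of $\phi$ independent of $(\phi,\mathcal I)$. For $v\in\mathcal T$ put
$$\mathbb E_vF=\mathbb E\Big[F\exp\Big(2\phi(v)-\int v\,Uv\Big)\Big].$$
By (G3) this tilt shifts $\phi$ by the function $Uv$. We write $\mathbb E_{v,v'}$ when $\phi'$ is also tilted, by $v'$. Again by (G3), *a square integrable function of $(\phi,\phi')$ is determined by its means under all the $\mathbb E_{v,v'}$.*

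Put $\hat\nu(\xi)=\int e^{ix\cdot\xi}\nu(dx)$ and
$$m(d\xi)=\frac{d\xi}{(2\pi)^d\,\Psi(\xi)},\qquad h_\epsilon=m\{|\xi|\le1/\epsilon\}.$$
Thus $0<h_1\le h_\epsilon<\infty$. By Fourier inversion,
$$\int e^{ix\cdot\xi}e^{-\delta\Psi(\xi)}m(d\xi)=\int_\delta^\infty p_t(x)\,dt\ \uparrow\ u(x)\qquad(\delta\downarrow0). \tag{3}$$
Monotone convergence therefore gives
$$\mathcal E_k(\nu)=\int|\hat\nu(\xi_1+\dots+\xi_k)|^2\,m^{\otimes k}(d\xi). \tag{4}$$

If $\mathcal M_N$ contains a measure $\nu$, then $\mathcal E_N(|g|)<\infty$ for all $g\in\mathcal T$. Indeed, $\nu*1_{\{|x|\le r\}}\in\mathcal M_N$ by (4), and for large $r$ this function dominates a positive multiple of $|g|$. We assume from now on that $\mathcal M_2$ is nonempty, since otherwise there is nothing to prove.

Constants $C$ never depend on $\epsilon$.

### 2.2 The estimates

**Lemma 1.** *We have $\|Uf_\epsilon\|_\infty\le Ch_\epsilon$, and hence $\mathrm{ch}_k(\epsilon)\le(Ch_\epsilon)^k$. For $g\in\mathcal T$, the function $Ug$ is bounded and continuous.*

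*Proof.* Let $\hat\theta\ge0$ be smooth, even, nonzero and supported in $\{|\xi|\le\frac12\}$. Then $\theta$ is real, and positive on the closed unit ball. So a multiple $w$ of $\theta^2$ satisfies $w\ge f$, and $\hat w$ is supported in the unit ball. With $w_\epsilon=\epsilon^{-d}w(\cdot/\epsilon)$, formula (3) gives
$$Uf_\epsilon\le Uw_\epsilon\le\int|\hat w(\epsilon\xi)|\,m(d\xi)\le\|w\|_1h_\epsilon .$$
The bound on $\mathrm{ch}_k$ follows by integrating out one variable at a time.

For $g\in\mathcal T$, the function $|g|$ is dominated by a finite sum of translates of $w$, so $U|g|$ is bounded. In particular $u$ is locally integrable, so $Ug$ is continuous. ∎

The next lemma bounds the effect of slightly separating the points in a Wick power. Each unused power of $u$ in the hypothesis on $\nu$ gains a factor $h_\epsilon^{-1/2}$.

**Lemma 2.** *Let $\nu\in\mathcal M_N$, $k\le N$ and $a\in\mathbb R$. Let each of $\chi^1,\dots,\chi^k$ be either $\phi+a$ or $\phi'$. For $z\in(\mathbb R^d)^k$, the limit*
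$$W(z)=\lim_{\delta\to0}\int{:}\prod_{i=1}^k\chi^i_\delta(x+z_i){:}\;\nu(dx)$$
*exists and is continuous in $z$, in every $L^p$ with $p<\infty$. With $b_i=a+Uv$ or $b_i=Uv'$ according to the choice of $\chi^i$,*
$$\mathbb E_{v,v'}W(z)=\int\prod_{i=1}^kb_i(x+z_i)\,\nu(dx). \tag{5}$$
*In particular $W$ does not depend on $f$. Moreover,*
$$\sup_{|z_1|,\dots,|z_k|\le\epsilon}\|W(z)-W(0)\|_p=o\big(h_\epsilon^{-(N-k)/2}\big)\qquad(\epsilon\to0). \tag{6}$$

*Proof.* By (G2) we may take $p=2$. We may also take $a=0$, because expanding in $a$ produces terms with smaller $k$, for which (6) is stronger. The case $k=0$ is trivial.

Let $W_\delta(z)$ be the integral before the limit, and put
$$K_{\delta,z}(\xi)=\hat\nu(\xi_1+\dots+\xi_k)\prod_{l=1}^ke^{iz_l\cdot\xi_l}\hat f(\delta\xi_l).$$
Polarizing (4) gives $\int g\,Ug'=\int\hat g\,\overline{\hat g'}\,dm$. So by (G1), $\mathbb E[W_\delta(z)W_{\delta'}(z')]$ is $2^{-k}$ times a sum of inner products in $L^2(m^{\otimes k})$,
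$$\sum_\pi\langle K_{\delta,z},K_{\delta',z'}\circ\pi\rangle,$$
over the permutations $\pi$ of the variables that respect the choice of fields. Permuting variables preserves the norm, so the Cauchy–Schwarz inequality gives
$$\|W_\delta(z)-W_{\delta'}(z')\|_2^2\le k!\int|K_{\delta,z}-K_{\delta',z'}|^2\,dm^{\otimes k}.$$
Existence and continuity of $W$ now follow from (4) and dominated convergence. Formula (5) follows from (G3), because the $b_i$ are bounded and continuous.

If all $|z_l|\le\epsilon$, then $|\prod_le^{iz_l\cdot\xi_l}-1|\le2\sum_l\min(1,\epsilon|\xi_l|)$. By symmetry,
$$\|W(z)-W(0)\|_2^2\le CI_\epsilon,\qquad I_\epsilon=\int\min(1,\epsilon|\xi_1|)^2\,|\hat\nu(\xi_1+\dots+\xi_k)|^2\,m^{\otimes k}(d\xi).$$
It remains to show that $h_\epsilon^{N-k}I_\epsilon\to0$.

We first claim that
$$\min(1,\epsilon|\xi|)^2\,\Psi(\xi-\eta)\le C\,\Psi(\xi)\qquad\text{for }\xi\ne0,\ |\eta|\le N/\epsilon. \tag{7}$$
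For integers $q\ge1$ we have $1-\cos qy\le q^2(1-\cos y)$, so the Lévy–Khintchine formula gives $\Psi(q\xi)\le q^2\Psi(\xi)$. Take
$$q=\Big\lceil\frac{R+|\xi-\eta|}{|\xi|}\Big\rceil\le2+\frac{R+N}{\epsilon|\xi|}.$$
By (A2), $\Psi(\xi-\eta)\le C_0\Psi(q\xi)\le C_0q^2\Psi(\xi)$. This proves (7).

Now write each factor $h_\epsilon$ as an integral over a new variable:
$$h_\epsilon^{N-k}I_\epsilon=\int1_{\{|\xi_{k+1}|,\dots,|\xi_N|\le1/\epsilon\}}\;\frac{\min(1,\epsilon|\xi_1|)^2\,|\hat\nu(\xi_1+\dots+\xi_k)|^2}{\Psi(\xi_1)\Psi(\xi_2)\cdots\Psi(\xi_N)}\;\frac{d\xi_1\cdots d\xi_N}{(2\pi)^{Nd}}.$$
The integrand tends to $0$ almost everywhere. By (7) with $\eta=\xi_{k+1}+\dots+\xi_N$, it is at most
$$C\,\frac{|\hat\nu(\xi_1+\dots+\xi_k)|^2}{\Psi(\xi_1-\eta)\Psi(\xi_2)\cdots\Psi(\xi_N)} .$$
The substitution $\xi_1\mapsto\xi_1+\eta$ and (4) show that the integral of this bound is a constant times $\mathcal E_N(\nu)$. Dominated convergence finishes the proof. ∎

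## 3. Completing the square

For $g\in\mathcal T$ and bounded continuous $b$, define the shifted Wick square
$$Q_b(g)={:}\phi^2{:}(g)+2\phi(bg)+\int b^2g .$$
It is the $L^2$ limit of $\int{:}(\phi_\delta(x)+b_\delta(x))^2{:}\,g(x)\,dx$, where $b_\delta(x)=\int bf_{\delta,x}$. Hence, by (G3),
$$\text{the law of }Q_b(g)\text{ under }\mathbb E_v\text{ is the law of }Q_{b+Uv}(g)\text{ under }\mathbb E. \tag{8}$$
Put
$$\Gamma_k(g,b)=\int b(y_1)\,u(y_1-y_2)\cdots u(y_{k-1}-y_k)\,b(y_k)\prod_{i=1}^kg(y_i)\,dy_i ,$$
so that $\Gamma_1(g,b)=\int b^2g$. The next formula is classical.

**Lemma 3.** *For small $|t|$, both sides of*
$$\mathbb Ee^{tQ_b(g)}=\mathbb Ee^{tQ_0(g)}\,\exp\Big(\sum_{k\ge1}t^k\,\Gamma_k(g,b)\Big)$$
*are finite and equal.*

*Proof.* Finiteness follows from (G2) and Lemma 1. For $|t|\,\|U|g|\|_\infty<1$, the Neumann series gives a bounded continuous solution $c$ of $c=b+tU(gc)$. Put $v=tgc$, so that $b=c-Uv$. By (8),
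$$\mathbb Ee^{tQ_b(g)}=\mathbb E_{-v}e^{tQ_c(g)}=\mathbb E\exp\Big(tQ_c(g)-2\phi(v)-\int v\,Uv\Big).$$
Since $tQ_c(g)=tQ_0(g)+2\phi(v)+\int vc$, the exponent equals $tQ_0(g)+\int vb$. Inserting the Neumann series gives $\int vb=\sum_{k\ge1}t^k\Gamma_k(g,b)$. ∎

**Lemma 4** (the case $n=1$, as in [9, 10, 11]). *The processes $(Q_0(g)+L(g))_{g\in\mathcal T}$ and $(Q_\alpha(g))_{g\in\mathcal T}$ have the same law.*

*Proof.* We have Kac's moment formula
$$\mu\Big[\Big(\int g(Y_t)\,dt\Big)^k\Big]=k!\,\mu\Big[\int_{t_1<\dots<t_k}\prod_ig(Y_{t_i})\,dt_i\Big]=k!\,\Gamma_k(g,1).$$
To justify the second equality, let $T_\delta=\inf\{t:\int_{-\infty}^t|g|(Y_r)\,dr>\delta\}$. This is an intrinsic stopping time, and $T_\delta>-\infty$ almost everywhere by property 1 of $\mu$. Restrict the integral to $t_1>T_\delta$ and integrate out $t_2,\dots,t_k$ by property 2. Then let $\delta\downarrow0$ and apply property 1. The same computation for $|g|$ shows absolute convergence.

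The exponential formula for Poisson processes now gives, for small $|t|$,
$$\mathbb Ee^{tL(g)}=\exp\Big(\alpha^2\sum_{k\ge1}t^k\Gamma_k(g,1)\Big)=\exp\Big(\sum_{k\ge1}t^k\Gamma_k(g,\alpha)\Big).$$
By Lemma 3 and independence, $Q_0(g)+L(g)$ and $Q_\alpha(g)$ have the same moment generating function near $0$. Both are linear in $g$, so their finite-dimensional laws agree. ∎

## 4. Wick powers as limits of polynomials in the Wick square

Call $x\mapsto F(x)$ a *regular field* if it is a bounded continuous map from $\mathbb R^d$ into $L^p$ for every $p<\infty$. Sums and products of regular fields are regular. Their integrals against $\nu$ are $L^p$ limits of Riemann sums, so regular fields with the same joint law have integrals with the same joint law.

For fixed $\epsilon$, the fields $\phi_\epsilon(x)$, $L(f_{\epsilon,x})$ and, when $\mathcal M_r\neq\emptyset$, ${:}\phi^r{:}(f_{\epsilon,x})$ are regular. Indeed, they are stationary, and for $g$ supported in a fixed compact set the $L^p$ norms of $L(g)$ and ${:}\phi^r{:}(g)$ are $O(\|g\|_\infty)$.

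**Definition.** A *regularization of ${:}(\phi+a)^r{:}$* is a family $(F_\epsilon)_{0<\epsilon\le1}$ of $\phi$-measurable regular fields such that, for all $v\in\mathcal T$ and with $b=a+Uv$,
$$\mathbb E_vF_\epsilon(x)=\sum_{k=0}^r\int b(x+z_1)\cdots b(x+z_k)\,\lambda_{k,\epsilon}(dz).$$
Here $\lambda_{k,\epsilon}$ is a signed measure on $\{|z_1|,\dots,|z_k|\le\epsilon\}$ (a number if $k=0$), independent of $x$ and $v$, with

* total mass $1$ if $k=r$, and $0$ if $k<r$;
* total variation $O(h_\epsilon^{(r-k)/2})$.

For example, ${:}\phi_\epsilon(x)^r{:}$ and ${:}\phi^r{:}(f_{\epsilon,x})$ are regularizations of ${:}\phi^r{:}$, by (G3) and (5). In both cases only $\lambda_{r,\epsilon}$ is nonzero. In the first it is $(f_\epsilon\,dz)^{\otimes r}$, and in the second it is the image of $f_\epsilon\,dz$ on the diagonal.

**Proposition 5.** *Let $F_\epsilon$ and $F'_\epsilon$ be regularizations of ${:}(\phi+a)^r{:}$ and ${:}(\phi')^{r'}{:}$, and let $\nu\in\mathcal M_{r+r'}$. Then $\int F_\epsilon F'_\epsilon\,d\nu$ converges in every $L^p$, $p<\infty$, to a limit that does not depend on the regularizations. For $r'=0$ the limit is ${:}(\phi+a)^r{:}(\nu)$.*

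*Proof.* Let $W_{k,k'}(z,z')$ be the variable of Lemma 2 with $k$ factors $\phi+a$ and $k'$ factors $\phi'$. Then
$$\int F_\epsilon F'_\epsilon\,d\nu=\sum_{k\le r,\ k'\le r'}\iint W_{k,k'}(z,z')\,\lambda_{k,\epsilon}(dz)\,\lambda'_{k',\epsilon}(dz'),$$
because by (5) the two sides have the same mean under every $\mathbb E_{v,v'}$.

Put $N=r+r'$. By (6), replacing $W_{k,k'}(z,z')$ by $W_{k,k'}(0,0)$ changes the corresponding term, in $L^p$, by
$$O\big(h_\epsilon^{(N-k-k')/2}\big)\cdot o\big(h_\epsilon^{-(N-k-k')/2}\big)=o(1).$$
After this replacement, the condition on total masses leaves only $W_{r,r'}(0,0)$. ∎

Now put $D(t)=\mathbb Ee^{tQ_0(f_{\epsilon,x})}$, which does not depend on $x$. With $s$ and $t$ related as in (1), define polynomials $P_n$, depending on $\epsilon$, by
$$\sum_{n\ge0}P_n(y)\frac{s^n}{n!}=\frac{e^{ty}}{D(t)}. \tag{9}$$
We will not need to compute $D$.

**Proposition 6.** *For every $a\in\mathbb R$ and $n\ge0$, the fields $P_n(Q_a(f_{\epsilon,x}))$ form a regularization of ${:}(\phi+a)^{2n}{:}$.*

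*Proof.* Let $A_k$ be the image of the measure
$$u(y_1-y_2)\cdots u(y_{k-1}-y_k)\prod_{i=1}^kf_\epsilon(y_i)\,dy_i$$
under $y\mapsto(y_1,y_k)$. It is a positive measure on $\{|z_1|,|z_2|\le\epsilon\}$ of mass $\mathrm{ch}_{k-1}(\epsilon)$. Invert the first series in (1), and define signed measures $M_j$ by
$$\sum_{k\ge1}t^kA_k=\sum_{j\ge1}s^jM_j. \tag{10}$$
Each $M_j$ is a linear combination of $A_1,\dots,A_j$.

*Masses.* By (1), the total mass of the left side of (10) is $s$. So $M_1$ has mass $1$ and every other $M_j$ has mass $0$.

*Total variations.* Write $h=h_\epsilon$, $\sigma=hs$ and $\tau=ht$. Then (1) and (10) become
$$\sigma=\tau+\sum_{k\ge2}\frac{\mathrm{ch}_{k-1}(\epsilon)}{h^{k-1}}\,\tau^k,\qquad \sum_{j\ge1}\sigma^j\frac{M_j}{h^{j-1}}=\sum_{k\ge1}\tau^k\frac{A_k}{h^{k-1}} .$$
By Lemma 1, each coefficient of the first series is $O(1)$. Each coefficient of its inverse $\tau(\sigma)$ is a fixed polynomial in these, so it too is $O(1)$. Since $A_k/h^{k-1}$ has total variation $O(1)$, the measure $M_j$ has total variation $O(h^{j-1})$.

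*Tilted means.* Let $b=a+Uv$. We have $\Gamma_k(f_{\epsilon,x},b)=\int b(x+z_1)b(x+z_2)\,A_k(dz)$. So (8), (9), (10) and Lemma 3 give the identity of formal power series
$$\sum_{n\ge0}\frac{s^n}{n!}\,\mathbb E_vP_n(Q_a(f_{\epsilon,x}))=\frac{\mathbb Ee^{tQ_b(f_{\epsilon,x})}}{D(t)}=\exp\Big(\sum_{j\ge1}s^j\int b(x+z_1)b(x+z_2)\,M_j(dz)\Big).$$
Comparing coefficients of $s^n$ gives the formula in the definition, with the odd-indexed measures equal to zero and
$$\lambda_{2k,\epsilon}=\frac{n!}{k!}\sum_{\substack{j_1+\dots+j_k=n\\ j_1,\dots,j_k\ge1}}M_{j_1}\otimes\dots\otimes M_{j_k}.$$
This measure has total variation $O(h^{n-k})$, as required. For $k=n$ it is $M_1^{\otimes n}$, of mass $1$. For $k<n$ every term has a factor $M_j$ with $j\ge2$, so the mass is $0$. ∎

## 5. Proof of the theorem

Abbreviate
$$V_\epsilon(x)=Q_0(f_{\epsilon,x}),\qquad \ell_\epsilon(x)=L(f_{\epsilon,x}),\qquad H_\epsilon(x)=Q_\alpha(f_{\epsilon,x}).$$
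By Lemma 4, $V+\ell$ and $H$ have the same law, jointly in $x$, $\epsilon$ and $f$.

Multiplying the generating functions (9) and (1) gives
$$P_n(V_\epsilon+\ell_\epsilon)=\sum_{j=0}^n\binom njP_j(V_\epsilon)\,B_{n-j}(\ell_\epsilon). \tag{11}$$
By (9) and the definition of $D$, we have $\mathbb EP_j(V_\epsilon(x))=0$ for $j\ge1$. Since $V$ is independent of $(\mathcal I,\phi')$, it follows that
$$L_k(x,\epsilon)=\mathbb E\big[P_k(V_\epsilon(x)+\ell_\epsilon(x))\,\big|\,\mathcal I,\phi'\big]. \tag{12}$$

**Part (a).** Let $\nu\in\mathcal M_{2j+2k}$, and let $F'_\epsilon$ be any regularization of ${:}(\phi')^{2j}{:}$. Consider the three families
$$\int F'_\epsilon\,P_k(H_\epsilon)\,d\nu,\qquad \int F'_\epsilon\,P_k(V_\epsilon+\ell_\epsilon)\,d\nu,\qquad \int F'_\epsilon(x)\,L_k(x,\epsilon)\,\nu(dx).$$

By Propositions 5 and 6, the first family is Cauchy in every $L^p$ as $\epsilon\to0$, and the difference between two choices of $(F',f)$ tends to $0$ in every $L^p$.

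The second family has the same joint law as the first, because $\phi'$ is independent of $(\phi,\mathcal I)$. So it has the same two properties.

By (12), the third family is the conditional expectation of the second given $(\mathcal I,\phi')$. Conditional expectation is a contraction of $L^p$. Hence the third family converges in every $L^p$, to a limit that does not depend on $F'$ or $f$.

Finally, $(\phi',\mathcal I)$ and $(\phi,\mathcal I)$ have the same law. Therefore, for *every* regularization $F_\epsilon$ of ${:}\phi^{2j}{:}$,
$$\int F_\epsilon(x)\,L_k(x,\epsilon)\,\nu(dx)\longrightarrow({:}\phi^{2j}{:}\times L_k)(\nu)\qquad\text{in every }L^p, \tag{13}$$
with a limit that does not depend on $F$ or $f$. The two examples after the definition give (a).

**Part (b).** Let $\nu\in\mathcal M_{2n}$. Integrating (11) and using Lemma 4, we obtain, jointly in $(n,\nu)$,
$$\sum_{j=0}^n\binom nj\int P_j(V_\epsilon(x))\,L_{n-j}(x,\epsilon)\,\nu(dx)\ \overset{\rm law}{=}\ \int P_n(H_\epsilon)\,d\nu .$$
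By Proposition 6 with $a=0$, $P_j(V_\epsilon)$ is a regularization of ${:}\phi^{2j}{:}$. So by (13) the left side converges in $L^2$ to the left side of (2). By Propositions 5 and 6 with $a=\alpha$, the right side converges in $L^2$ to ${:}(\phi+\alpha)^{2n}{:}(\nu)$.

The two sides of (2) therefore have the same finite-dimensional laws, and hence the same law over any countable set of pairs $(n,\nu)$. ∎

## References

1. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
2. C. Dellacherie, B. Maisonneuve and P.-A. Meyer, *Probabilités et potentiel, Chapitres XVII à XXIV*, Hermann, 1992.
3. E. B. Dynkin, Polynomials of the occupation field and related random fields, *J. Funct. Anal.* 58 (1984), 20–52.
4. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
5. Y. Le Jan, Markov loops and renormalization, *Ann. Probab.* 38 (2010), 1280–1319.
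6. Y. Le Jan, M. B. Marcus and J. Rosen, Intersection local times, loop soups and permanental Wick powers, arXiv:1308.2701.
7. T. Lupu, Relation between Wick powers and excursion clusters of the 2D GFF, arXiv:2509.01797.
8. M. B. Marcus and J. Rosen, Renormalized self-intersection local times and Wick power chaos processes, *Mem. Amer. Math. Soc.*, no. 675, 1999.
9. J. Rosen, Intersection local times for interlacements, arXiv:1308.3469.
10. A.-S. Sznitman, An isomorphism theorem for random interlacements, *Electron. Commun. Probab.* 17 (2012), no. 9.
11. A.-S. Sznitman, On scaling limits and Brownian interlacements, arXiv:1209.4531.
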